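\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\vol{\mathrm{vol}}
\def\Cac{\mathcal C}
\def\Hn{\mathcal H^n}
\def\eps{\varepsilon}

\begin{document}
\title{A short proof of the Weyl law for the volume spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liokumovich, Marques and Neves proved that the volume spectrum of a compact Riemannian manifold, with or without boundary, obeys a Weyl law. We give a short proof of their theorem, using only cup products and textbook properties of sets of finite perimeter.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the Laplacian on a compact Riemannian manifold $(M^{n+1},g)$ are the min-max values of the Rayleigh quotient. By a theorem that goes back to Weyl \cite{weyl}, the $p$-th one is asymptotic to a dimensional constant times $(p/\vol(M))^{2/(n+1)}$.

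In a non-linear version of this problem, due to Gromov \cite{gromov0, gromov}, one works with mod $2$ cycles of codimension one and with their area. The space of these cycles carries a cohomology class $\bar\lambda$ of degree one, found by Almgren \cite{almgren}. A family of cycles that detects $\bar\lambda^p$ is called a $p$-sweepout, and the $p$-width $\omega_p(M)$ is the infimum, over $p$-sweepouts, of the largest area in the family (see Section \ref{widths}). Gromov and Guth \cite{gromov, guth} found that the widths grow like $p^{1/(n+1)}$. The precise asymptotics were conjectured by Gromov and established by Liokumovich, Marques and Neves \cite{lmn}. The purpose of this paper is to give a simpler proof of that result.

\subsection{Weyl Law for the Volume Spectrum}\label{main}
{\em For each $n\geq 1$ there is $a(n)>0$ with the following property. If $(M^{n+1},g)$ is a compact connected Riemannian manifold, with or without boundary, then
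$$\lim_{p\to\infty}\omega_p(M)\,p^{-\frac1{n+1}}=a(n)\,\vol(M)^{\frac n{n+1}}.$$}

Connectedness is also a standing assumption in \cite{lmn}. Our proof allows the boundary to be merely Lipschitz.

This law is the main tool in the proofs that closed minimal hypersurfaces are dense \cite{imn} and equidistributed \cite{mns} for generic metrics. It has been extended to cycles of higher codimension, on Euclidean domains in \cite{lmn} and on manifolds by Guth and Liokumovich \cite{gl}, Staffa \cite{staffa} and Wu \cite{wu}. We do not treat higher codimension here. De Rosa and Halavati \cite{dh} extended it to anisotropic areas, with a new construction for the upper bound. The arguments of \cite{lmn, wu, dh} all pass to families that are continuous in the mass norm, and Wu's also starts from the Euclidean law of \cite{lmn}.

\subsection{Overview of proof}
Let $C=(0,1)^{n+1}$. The theorem follows from two inequalities:
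\begin{align}
\omega_{k^{n+1}p}(C)&\geq k\,\omega_p(C) &&\text{for all }k,p\in\N,\label{one}\\
\omega_p(M)&\leq \omega_p(M')+c(M,M') &&\text{for all $p\in\N$, if }\vol(M)<\vol(M').\label{two}
\end{align}
The first shows that the limit exists for the cube. The second squeezes $M$ between two cubes of almost the same volume.

We regard a sweepout as a family of sets $E_x$, parametrized by a double cover, in which the deck involution acts by taking complements. This description is well known; see \cite{mn-index, dey, cc}. Its advantage is that any continuous operation on sets that commutes with complements turns $p$-sweepouts into $p$-sweepouts, because the double cover does not change.

To prove \eqref{two} we cover $M$ by small cubes, pack the same number of cubes into $M'$, and copy each set from $M'$ to $M$ cube by cube. The only new boundary lies on the walls of the cubes, whose area does not depend on $p$. The idea of paying for the walls comes from the upper bound in \cite[Section 4]{lmn}, where $M'$ is a Euclidean domain assembled from pieces of $M$ and thin tubes. In the form \eqref{two} it gives both bounds at once, and no Weyl law for general Euclidean domains is needed.

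Inequality \eqref{one} comes from the Lusternik--Schnirelmann argument of Gromov and Guth \cite{gromov, guth}, applied to a tiling of the cube as in \cite{lmn}. There is one difficulty. Area is only lower semicontinuous, so the parameters at which a subcube contains little area form a closed set, which need not be a complex. In \cite{lmn} this is overcome with the interpolation theory of Almgren, Pitts and Marques--Neves \cite{almgren, pitts, mn-willmore}; for sets of finite perimeter see also Zhou \cite{zhou}. We replace that theory by one observation: if $E$ is close to $F$ in measure, then overwriting $E$ with $F$ on a fixed region barely increases its perimeter. This follows from
$$P(E\cup F)+P(E\cap F)\leq P(E)+P(F)$$
and lower semicontinuity (Lemma \ref{contraction}). Changing a cycle one small cell at a time is an idea of Pitts, and unions and intersections were used to modify sweepouts by Chambers and Liokumovich \cite{cl}.

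As far as we know, the comparison \eqref{two} and this proof of Lemma \ref{contraction} are new. We use no result of \cite{lmn}, only its definitions, and we do not assume the bounds of Gromov and Guth.

\subsection{Some questions}
The proof gives $a(n)\leq n+1$ but not the value of $a(n)$. Chodosh and Mantoulidis \cite{cm} showed that $a(1)=\sqrt\pi$, and the other values are unknown. One may also ask how the best constant in \eqref{two} behaves as the two volumes approach each other, since this bears on the remainder in the Weyl law.

\medskip
Section \ref{setup} translates the definition of the widths into the language of sets and states an approximation theorem, which is proved in Appendix \ref{appendix}. Section \ref{cube} deals with the cube and Section \ref{manifolds} with the general case.

\section{Definitions and setup}\label{setup}

\subsection{Geometric Measure Theory}\label{gmt}
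By a {\em domain} we mean a connected, relatively compact open set $\Omega$, with Lipschitz and possibly empty boundary, in a Riemannian $(n+1)$-manifold without boundary. The cube $C$ is a domain. So is the interior of the manifold $M$ of Theorem \ref{main}, once a collar is attached to $\partial M$. We write $|E|$ for the volume of a measurable set $E\subset\Omega$ and identify sets that differ by a null set.

The essential boundary $\partial_*E$ consists of the points of $\Omega$ at which $E$ has neither density $0$ nor density $1$. It is determined locally by $E$, is preserved by diffeomorphisms, and is the same for $E$ and $\Omega\setminus E$. We set
$$P(E;B)=\Hn(B\cap\partial_*E),\qquad P(E)=P(E;\Omega).$$
Let $\Cac(\Omega)$ be the space of sets with $P(E)<\infty$, with the metric $|E\triangle F|$. We use three standard facts (see \cite[Chapter 3]{afp} and \cite[Section 4.5]{federer}).
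\begin{itemize}
\item[(P1)] For $U\subset\Omega$ open, $P(E;U)$ is the supremum of $\int_E\operatorname{div}\xi$ over $C^1$ vector fields $\xi$ with compact support in $U$ and $|\xi|\leq 1$. In particular $E\mapsto P(E;U)$ is lower semicontinuous.
\item[(P2)] $P(E\cup F)+P(E\cap F)\leq P(E)+P(F)$.
\item[(P3)] $\min\{|E|,|\Omega\setminus E|\}\leq c_\Omega P(E)$ for some constant $c_\Omega$.
\end{itemize}
Since $n\geq1$, the measure $\Hn$ has no atoms. Hence, for every bounded Borel set $S$ with $\Hn(S)<\infty$,
\begin{equation}\label{atoms}
\lim_{r\to0}\,\sup_{y}\Hn(S\cap B_r(y))=0.
\end{equation}

\subsection{Relative cycles}\label{cycles}
This subsection only serves to match our definitions with those of \cite{lmn}. A relative cycle is an integral mod $2$ chain of dimension $n$ in $\bar\Omega$ with boundary in $\partial\Omega$, taken modulo integral chains in $\partial\Omega$. Its mass $\mathbf M$ and flat norm $\mathcal F$ are infima over its representatives. Integral mod $2$ chains of dimension $n+1$ are the same as elements of $\Cac(\Omega)$, with $\triangle$ as addition. The component of zero in the space of relative cycles is
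$$\mathcal Z(\Omega)=\{[\partial E]:E\in\Cac(\Omega)\}.$$

Inside $\Omega$, the mass measure of $\partial E$ is $P(E;\cdot)$. The rest of $\partial E$ is a measurable subset of $\partial\Omega$, which can be cancelled up to arbitrarily small mass by a finite union of coordinate cubes of $\partial \Omega$. Thus $\mathbf M([\partial E])=P(E)$.

Next, let $v(D)=\min\{|D|,|\Omega\setminus D|\}$. Both $D$ and its complement fill $[\partial D]$, so $\mathcal F([\partial D])\leq v(D)$. Conversely, if $\partial D=R+\partial Q$ modulo chains in $\partial\Omega$, then $P(D\triangle Q)\leq\mathbf M(R)$, and (P3) gives
$$v(D)\leq|Q|+v(D\triangle Q)\leq\mathbf M(Q)+c_\Omega\mathbf M(R).$$
So the flat distance from $[\partial E]$ to $[\partial F]$ is comparable to $v(E\triangle F)$. It follows that $E\mapsto[\partial E]$ is a double cover $\Cac(\Omega)\to\mathcal Z(\Omega)$, whose deck involution is $E\mapsto\Omega\setminus E$.

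To evaluate Almgren's class $\bar\lambda\in H^1(\mathcal Z(\Omega);\Z_2)$ on a loop, one subdivides the loop finely, joins consecutive cycles by chains of small mass, and adds these chains. The value is $1$ if the sum is $\Omega$ and $0$ if the sum is zero. If $\{E_s\}_{s\in[0,1]}$ is a lift of the loop, the small chains are $E_{s_i}\triangle E_{s_{i+1}}$ and their sum is $E_0\triangle E_1$. Hence $\bar\lambda$ is the class of the double cover.

\subsection{Widths}\label{widths}
In \cite{lmn}, $\omega_p(\Omega)$ is the infimum of $\sup_x\mathbf M(\Phi(x))$ over continuous maps $\Phi:X\to\mathcal Z(\Omega)$ that have no concentration of mass and satisfy $(\Phi^*\bar\lambda)^p\neq0$. Here $X$ is any cubical subcomplex of a cube.\footnote{The other components of the space of relative cycles are finitely many translates of $\mathcal Z(\Omega)$. Allowing them would change the widths by at most a constant, which does not affect Theorem \ref{main}.} We may use finite simplicial complexes instead. Indeed, cubical complexes can be triangulated, and $x\mapsto x/\max_ix_i$ maps any subcomplex of the standard simplex homeomorphically onto a cubical one.

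Let $X$ be a finite simplicial complex and $\tilde X\to X$ a double cover, with deck involution $\tau$ and class $\lambda\in H^1(X;\Z_2)$. The preimage of $Y\subset X$ is denoted by $\tilde Y$. An {\em odd family over $X$} is a continuous map
$$E:\tilde X\to\Cac(\Omega)\quad\text{with}\quad E_{\tau x}=\Omega\setminus E_x.$$
It has {\em no concentration of mass} if $\sup_{x,y}P(E_x;B_r(y))\to0$ as $r\to0$. We call it a {\em $p$-sweepout} if it has no concentration of mass and $\lambda^p\neq0$.

An odd family descends to a map $\Phi:X\to\mathcal Z(\Omega)$ with $\Phi^*\bar\lambda=\lambda$. Every continuous $\Phi$ arises in this way, by pulling back the double cover of Section \ref{cycles}. Therefore
$$\omega_p(\Omega)=\inf\Big\{\sup_{x\in\tilde X}P(E_x): E\text{ is a $p$-sweepout of }\Omega\Big\}.$$
Clearly $\omega_p$ is nondecreasing in $p$, and $\omega_p(sC)=s^n\omega_p(C)$ for $s>0$.

We need only the following two estimates. Both arguments are classical; compare \cite{gromov, guth}.

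\subsection{Lemma}\label{bounds}
{\em We have $\omega_1(C)>0$, and $\omega_p(C)\leq(n+1)\,p^{\frac1{n+1}}$ for all $p\in\N$.}

\begin{proof}
If $\lambda\neq0$, some path in $\tilde X$ joins a point $x$ to $\tau x$. Along this path the volume of the sets goes from $|E_x|$ to $1-|E_x|$, so it takes the value $1/2$. By (P3), $\omega_1(C)\geq 1/(2c_C)$.

Let $k$ be the integer part of $p^{1/(n+1)}$, and let $\tilde X$ be the unit sphere in the space of polynomials on $\R^{n+1}$ of degree at most $k$ in each variable. Its antipodal quotient $X$ is a projective space of dimension $(k+1)^{n+1}-1\geq p$, so $\lambda^p\neq0$. Put $E_f=C\cap\{f>0\}$. Since the zero set of $f$ is null, $E_f$ depends continuously on $f$ and $E_{-f}=C\setminus E_f$.

On each line parallel to an axis, the indicator function of $E_f$ has at most $k$ jumps. By (P1) and Fubini's theorem, $P(E_f;R)\leq(n+1)kr^n$ for every open box $R\subset C$ with sides parallel to the axes and of length at most $r$. Thus $E$ is a $p$-sweepout with $P(E_f)\leq(n+1)k$.
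\end{proof}

The next result extends a perimeter bound from a closed set of parameters to a subcomplex that contains it. For a closed set $K\subset X$, let $N_j(K)$ be the subcomplex of the $j$-th barycentric subdivision of $X$ formed by the simplices that meet $K$, together with their faces.

\subsection{Approximation Theorem}\label{approx}
{\em Let $E:\tilde X\to\Cac(C)$ be an odd family and let $K\subset X$ be a closed set such that $P(E_x)\leq t$ for all $x\in\tilde K$. Fix $\eps>0$. For every sufficiently large $j$ there is an odd family $G$ over $N_j(K)$, defined on the restriction of the same double cover, which has no concentration of mass and satisfies $P(G_x)\leq t+\eps$ for all $x$.}

\medskip
The proof is in Appendix \ref{appendix} and uses only Section \ref{gmt}.

\section{Weyl Law for the cube}\label{cube}

\subsection{Lusternik--Schnirelmann Inequality}\label{LS}
{\em For all $k,p\in\N$ we have $\omega_{k^{n+1}p}(C)\geq k\,\omega_p(C)$.}

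\begin{proof}
Put $L=k^{n+1}$. Let $E$ be an $Lp$-sweepout of $C$ over $X$, with $P(E_x)\leq t$ for all $x$, and let $\eps>0$. Take disjoint open cubes $C_1,\dots,C_L\subset C$ of side $1/k$, and define $K_i\subset X$ by
$$\tilde K_i=\{x\in\tilde X:P(E_x;C_i)\leq t/L\}.$$
These sets are closed by (P1), and they cover $X$ because $\sum_iP(E_x;C_i)\leq t$.

Rescaling $E_x\cap C_i$ by the factor $k$ gives an odd family in $\Cac(C)$ whose perimeter on $\tilde K_i$ is at most $k^nt/L=t/k$. By Theorem \ref{approx} there is $j$ such that each complex $Y_i=N_j(K_i)$ carries an odd family with no concentration of mass and with perimeter at most $t/k+\eps$.

Suppose that $\lambda^p$ vanishes on every $Y_i$. Then it lifts to a class in $H^p(X,Y_i;\Z_2)$ for every $i$. The cup product of these classes is a lift of $\lambda^{Lp}$ to $H^{Lp}(X,Y_1\cup\dots\cup Y_L;\Z_2)$, see \cite[p.~209]{hatcher}. This group is zero since the $Y_i$ cover $X$, which contradicts $\lambda^{Lp}\neq0$.

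Hence the family over some $Y_i$ is a $p$-sweepout, and $\omega_p(C)\leq t/k+\eps$. Now let $\eps\to0$ and take the infimum over $E$ and $t$.
\end{proof}

We define
$$a(n)=\sup_{p\in\N}\,\omega_p(C)\,p^{-\frac1{n+1}},$$
a formula that also appears in \cite{dh}. By Lemma \ref{bounds}, $0<a(n)\leq n+1$.

\subsection{Weyl Law for the cube}\label{weylcube}
{\em $\displaystyle\lim_{q\to\infty}\omega_q(C)\,q^{-\frac1{n+1}}=a(n)$.}

\begin{proof}
Fix $p$. For $q\geq p$ let $k$ be the integer part of $(q/p)^{1/(n+1)}$. Then $\omega_q(C)\geq\omega_{k^{n+1}p}(C)\geq k\,\omega_p(C)$, and so
$$\liminf_{q\to\infty}\omega_q(C)\,q^{-\frac1{n+1}}\geq\omega_p(C)\,p^{-\frac1{n+1}}.$$
Taking the supremum over $p$ finishes the proof.
\end{proof}

\section{Weyl Law for compact manifolds}\label{manifolds}

In this section $(\Omega,g)$ and $(\Omega',g')$ are domains of dimension $n+1$. A {\em coordinate cube} is the image of an open Euclidean cube whose closure lies in a chart of the ambient manifold.

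\subsection{Lemma}\label{match}
{\em Suppose $|\Omega|<|\Omega'|$. There are coordinate cubes $Q_1,\dots,Q_L$ whose closures cover $\Omega$, pairwise disjoint coordinate cubes $Q_1',\dots,Q_L'\subset\Omega'$, and diffeomorphisms $f_i:\bar Q_i'\to\bar Q_i$ with $|df_i|\leq1$.}

\begin{proof}
Choose $\theta>1$ with $\theta^{n+1}|\Omega|<\theta^{-(n+1)}|\Omega'|$, and let $g_0$ be the Euclidean metric. Rescaling normal coordinates, we find around each point of $\bar\Omega$ a chart in which $\theta^{-2}g_0\leq g\leq g_0$. Using a finite cover of $\bar\Omega$ by small balls, we partition $\Omega$ into finitely many pieces, each with null boundary and relatively compact in such a chart. The Euclidean volumes of the pieces add up to at most $\theta^{n+1}|\Omega|$. In the same way we partition $\Omega'$, using charts in which $g_0\leq g'\leq\theta^2g_0$. The Euclidean volumes of these pieces add up to at least $\theta^{-(n+1)}|\Omega'|$.

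Draw the grid of side $r$ in each chart. For each piece of $\Omega$, keep the grid cubes whose closures meet it. For each piece of $\Omega'$, keep the grid cubes contained in it. Since the pieces have null boundary, in both cases the number of cubes kept, multiplied by $r^{n+1}$, tends to the total Euclidean volume as $r\to0$. For small $r$ we can therefore assign to each cube $Q_i$ of the first kind its own cube $Q_i'$ of the second kind. Let $f_i$ be the map that is a translation in coordinates. Then $f_i^*g\leq g_0\leq g'$.
\end{proof}

\subsection{Comparison Theorem}\label{comparison}
{\em If $|\Omega|<|\Omega'|$, there is a constant $c=c(\Omega,\Omega')$ such that $\omega_p(\Omega)\leq\omega_p(\Omega')+c$ for all $p\in\N$.}

\begin{proof}
With the cubes of Lemma \ref{match}, put $W=\bigcup_i\partial Q_i$ and $c=\Hn(W)<\infty$. The open sets $U_i=(\Omega\cap Q_i)\setminus\bigcup_{l<i}\bar Q_l$ are disjoint and cover $\Omega\setminus W$. For $E\in\Cac(\Omega')$ define
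$$T(E)=\bigcup_{i=1}^L\,U_i\cap f_i(E\cap Q_i').$$
Then $T(\Omega'\setminus E)=\Omega\setminus T(E)$. The maps $f_i$ increase neither volume nor $\Hn$, and the $Q_i'$ are disjoint, so $|T(E)\triangle T(F)|\leq|E\triangle F|$.

On $U_i$ the set $T(E)$ agrees with $f_i(E\cap Q_i')$. Hence
$$\partial_*T(E)\subset W\cup\bigcup_{i=1}^Lf_i(Q_i'\cap\partial_*E),$$
and for every Borel set $B$
\begin{equation}\label{transplant}
P(T(E);B)\leq\Hn(W\cap B)+\sum_{i=1}^LP\big(E;f_i^{-1}(B\cap Q_i)\big).
\end{equation}
In particular $P(T(E))\leq P(E)+c$.

If $x\mapsto E_x$ is a $p$-sweepout of $\Omega'$, then $x\mapsto T(E_x)$ is an odd family in $\Cac(\Omega)$ on the same double cover. It has no concentration of mass, by \eqref{transplant}, \eqref{atoms} and the uniform continuity of the maps $f_i^{-1}$. So it is a $p$-sweepout of $\Omega$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
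Let $\Omega$ be the interior of $M$, or any other domain, and take $r,s>0$ with $r^{n+1}<|\Omega|<s^{n+1}$. Theorem \ref{comparison}, applied to the pairs $(rC,\Omega)$ and $(\Omega,sC)$, gives a constant $c$ such that
$$r^n\omega_p(C)-c\leq\omega_p(\Omega)\leq s^n\omega_p(C)+c\quad\text{for all }p\in\N.$$
By Theorem \ref{weylcube}, every limit point of $\omega_p(\Omega)\,p^{-1/(n+1)}$ lies between $a(n)r^n$ and $a(n)s^n$. Let $r$ and $s$ tend to $|\Omega|^{1/(n+1)}$.
\end{proof}

\appendix

\section{Proof of the Approximation Theorem}\label{appendix}

We first contract a neighborhood of a given set while almost not increasing perimeter.

\subsection{Lemma}\label{contraction}
{\em Given $F\in\Cac(C)$ and $\eps>0$, there are $\delta>0$ and a continuous homotopy $H_s:\Cac(C)\to\Cac(C)$, $s\in[0,1]$, from the identity to the constant map $F$, such that for all $s$ and $E$
\begin{itemize}
\item[(i)] $|H_s(E)\triangle F|\leq|E\triangle F|$;
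\item[(ii)] $P(H_s(E))\leq P(E)+\eps$ if $|E\triangle F|<\delta$;
\item[(iii)] $P(H_s(E);B_r(y))\leq P(E;B_r(y))+o(1)$ as $r\to0$, uniformly in $s$, $E$ and $y$.
\end{itemize}}

\begin{proof}
By \eqref{atoms} we can divide $\bar C$ into congruent closed cubes $Q_1,\dots,Q_L$ so small that
\begin{equation}\label{small}
\Hn(\partial Q_l)+P(F;Q_l)<\eps/2\quad\text{for all }l.
\end{equation}
We fill these cubes one after the other. For $l/L\leq s\leq(l+1)/L$ let $A_s=Q_1\cup\dots\cup Q_l\cup R_s$, where $R_s$ is the closed cube concentric with $Q_{l+1}$ of volume $s-l/L$. Define
$$H_s(E)=(E\setminus A_s)\cup(F\cap A_s).$$
Property (i) is clear, and $H$ is continuous because
$$|H_s(E)\triangle H_{s'}(E')|\leq|E\triangle E'|+|s-s'|.$$
We have $\partial_*H_s(E)\subset\partial_*E\cup\partial_*F\cup\partial A_s$, and $\partial A_s$ lies in the boundaries of at most $L$ cubes. Together with \eqref{atoms}, this shows that $H_s(E)\in\Cac(C)$ and proves (iii).

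To prove (ii), first fix $s$ and set $F^-=F\cap A_s$ and $F^+=F\cup(C\setminus A_s)$. Then $F^-\subset F\subset F^+$ and $H_s(E)=(E\cup F^-)\cap F^+$. Two applications of (P2) give
\begin{align*}
P(E\cup F^-)&\leq P(E)+\big[P(F^-)-P(E\cap F^-)\big],\\
P(H_s(E))&\leq P(E\cup F^-)+\big[P(F^+)-P(E\cup F^+)\big].
\end{align*}
As $E\to F$ we have $E\cap F^-\to F^-$ and $E\cup F^+\to F^+$. By lower semicontinuity, both brackets are less than $\eps/4$ when $E$ is close enough to $F$. We choose $\delta$ so that this holds for $|E\triangle F|<\delta$ at each of the finitely many times $s=l/L$. At those times $P(H_s(E))\leq P(E)+\eps/2$.

For $l/L<s<(l+1)/L$, the set $H_s(E)$ agrees with $H_{l/L}(E)$ outside $R_s$ and with $F$ inside $R_s$. So
$$P(H_s(E))\leq P(H_{l/L}(E))+\Hn(\partial R_s)+P(F;Q_{l+1}),$$
and (ii) follows from \eqref{small}.
\end{proof}

What remains is the usual extension over skeleta in a locally contractible space.

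\begin{proof}[Proof of Theorem \ref{approx}]
We lift the subdivisions of $X$ to $\tilde X$, so that simplices come in disjoint pairs $\{\sigma,\tau\sigma\}$. By uniform continuity of $E$, given $\eta>0$, the following holds for all large $j$: for each simplex $\sigma$ lying over $N_j(K)$ there is a point $z_\sigma\in\tilde K$ with
\begin{equation}\label{near}
|E_x\triangle E_{z_\sigma}|<\eta\quad\text{for all }x\in\sigma.
\end{equation}
We prove the next claim by induction on $m$. The case $m=\dim X$ contains the theorem.

\medskip
\noindent{\bf Claim:} {\em For every $\eps>0$ and all large $j$, there is an odd family $G$ over the $m$-skeleton of $N_j(K)$, with no concentration of mass, such that
$$P(G_x)\leq t+\eps\quad\text{and}\quad|G_x\triangle E_x|<\eps\quad\text{for all }x.$$}

It is enough to define $G$ on one simplex $\sigma$ of each pair and to put $G_{\tau x}=C\setminus G_x$ on the other, since taking complements preserves all the estimates.

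For $m=0$ use \eqref{near} with $\eta=\eps$ and put $G_\sigma=E_{z_\sigma}$ at each chosen vertex $\sigma$. This family is finite, so by \eqref{atoms} it has no concentration of mass.

Let $m\geq1$. Apply Lemma \ref{contraction}, with $\eps/2$ in place of $\eps$, to each set $F$ in the compact family $\{E_z:z\in\tilde K\}$, taking the radius $\delta$ smaller than $\eps/2$. Select finitely many of these sets $F_i$, with radii $\delta_i$ and homotopies $H^i$, so that the balls of radius $\delta_i/3$ around the $F_i$ cover the family. Put $\eta=\min_i\delta_i/3$. For all large $j$, \eqref{near} holds, and the induction hypothesis with $\eta$ in place of $\eps$ provides $G$ over the $(m-1)$-skeleton.

Let $\sigma$ be a chosen $m$-simplex, with barycenter $b$. Pick $i$ such that $|E_{z_\sigma}\triangle F_i|<\delta_i/3$. Then
$$|E_x\triangle F_i|<2\delta_i/3\ \text{ for }x\in\sigma,\qquad|G_x\triangle F_i|<\delta_i\ \text{ for }x\in\partial\sigma.$$
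Extend $G$ to $\sigma$ by
$$G_{(1-s)x+sb}=H^i_s(G_x),\qquad x\in\partial\sigma,\quad s\in[0,1].$$
This is well defined and continuous because $H^i_1$ is constant. For $x\in\sigma$, Lemma \ref{contraction} (ii) gives $P(G_x)\leq t+\eta+\eps/2\leq t+\eps$, and (i) gives $|G_x\triangle E_x|<\delta_i+2\delta_i/3<\eps$. Finally, only finitely many homotopies are used, so by (iii) the extended family has no concentration of mass.
\end{proof}

\begin{thebibliography}{99}

\bibitem{almgren} F. Almgren, \emph{The homotopy groups of the integral cycle groups}, Topology 1 (1962), 257--299.

\bibitem{afp} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{cl} G. R. Chambers and Y. Liokumovich, \emph{Existence of minimal hypersurfaces in complete manifolds of finite volume}, Invent. Math. 219 (2020), 179--217.

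\bibitem{cc} O. Chodosh and S. Cholsaipant, \emph{The $p$-widths of a polygon}, arXiv:2505.03047.

\bibitem{cm} O. Chodosh and C. Mantoulidis, \emph{The $p$-widths of a surface}, Publ. Math. Inst. Hautes \'Etudes Sci. 137 (2023), 245--342.

\bibitem{dh} A. De Rosa and A. Halavati, \emph{The anisotropic Weyl law and Grassmannian equidistribution}, arXiv:2610.18599.

\bibitem{dey} A. Dey, \emph{A comparison of the Almgren--Pitts and the Allen--Cahn min-max theory}, arXiv:2004.05120.

\bibitem{federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{gromov0} M. Gromov, \emph{Dimension, non-linear spectra and width}, Geometric aspects of functional analysis, Lecture Notes in Math. 1317, Springer, 1988, 132--184.

\bibitem{gromov} M. Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. 13 (2003), 178--215.

\bibitem{guth} L. Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. 18 (2009), 1917--1987.

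\bibitem{gl} L. Guth and Y. Liokumovich, \emph{Parametric inequalities and Weyl law for the volume spectrum}, arXiv:2202.11805.

\bibitem{hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{imn} K. Irie, F. C. Marques and A. Neves, \emph{Density of minimal hypersurfaces for generic metrics}, Ann. of Math. 187 (2018), 963--972.

\bibitem{lmn} Y. Liokumovich, F. C. Marques and A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. 187 (2018), 933--961.

\bibitem{mn-willmore} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. 179 (2014), 683--782.

\bibitem{mn-index} F. C. Marques and A. Neves, \emph{Morse index of multiplicity one min-max minimal hypersurfaces and topology}, Adv. Math. 378 (2021), 107527.

\bibitem{mns} F. C. Marques, A. Neves and A. Song, \emph{Equidistribution of minimal hypersurfaces for generic metrics}, Invent. Math. 216 (2019), 421--443.

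\bibitem{pitts} J. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Mathematical Notes 27, Princeton University Press, 1981.

\bibitem{staffa} B. Staffa, \emph{Weyl law for $1$-cycles}, arXiv:2410.23192.

\bibitem{weyl} H. Weyl, \emph{\"Uber die asymptotische Verteilung der Eigenwerte}, Nachr. Ges. Wiss. G\"ottingen (1911), 110--117.

\bibitem{wu} X. Wu, \emph{Weyl law for the $p$-width of $k$-cycles}, arXiv:2612.08553.

\bibitem{zhou} X. Zhou, \emph{Min-max hypersurface in manifold of positive Ricci curvature}, J. Differential Geom. 105 (2017), 291--343.

\end{thebibliography}

\end{document}
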